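\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{tham}{Theorem}
\renewcommand{\thetham}{\Alph{tham}}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

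\begin{document}

\title[Cluster representations and Jacquet's conjecture]{On Jacquet's conjecture, commuting varieties and cluster representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/F$ be a quadratic extension of $p$-adic fields. We classify the $GL_n(F)$-distinguished representations of $GL_n(E)$ among all irreducible products of cluster variables. This class contains the generic, unitary and ladder representations, and is expected to contain every square-irreducible representation. The proof rests on two more general results. Every irreducible component of a certain commuting variety yields a distinguished irreducible representation. A square-irreducible representation can have both kinds of distinction only if its class is a perfect square in a quotient of the Grothendieck ring.
\end{abstract}

\maketitle

\section{Introduction}

Fix a quadratic extension $E/F$ of $p$-adic fields, with Galois involution $\tau$ and quadratic character $\eta$ of $F^\times$. Put $G_n=GL_n(E)$ and $H_n=GL_n(F)$. A representation of $G_n$ is \textit{distinguished} if it carries a non-zero $H_n$-invariant functional. It is \textit{$\eta$-distinguished} if it carries a non-zero functional transforming by $\eta\circ\det$. The basic problem is to list the irreducible distinguished representations.

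Write $\pi^*=(\pi^\tau)^\vee$, and call $\pi$ \textit{self-dual} if $\pi^*\cong\pi$. Irreducible distinguished representations are self-dual \cite{Fli}. Jacquet's conjecture is the expectation that, conversely, a self-dual representation has one of the two kinds of distinction. It holds for discrete series \cite{Kab}, and the distinguished generic and unitary representations were classified by Matringe \cite{Mat1,Mat2}. Gurevich \cite{Gur} proved the conjecture for ladder representations. Gurevich, Ma and Mitra \cite{GMM} treated products of mutually unlinked ladders. They also showed that the conjecture can fail for a representation which is not parabolically induced. Thus it has been unclear which representations should take the place of ladders.

Our answer comes from cluster algebras. The representations supported on a finite interval of a cuspidal line have as Grothendieck ring the coordinate ring of a group of unitriangular matrices. This is a cluster algebra, whose cluster monomials are classes of irreducible representations \cite{KKKO,Qin}. We call an irreducible representation a \textit{cluster prime} if its class is a cluster variable, possibly frozen, for some interval. A \textit{cluster representation} is an irreducible product of cluster primes.

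Proper ladders are cluster primes, since their classes are irreducible minors \cite{LM1,GLS2}. So all the classes classified in the works above consist of cluster representations. It is conjectured that every \textit{square-irreducible} $\pi$, meaning that $\pi\times\pi$ is irreducible, is a cluster representation (see \cite{HL,KKKO}).

A cuspidal line stable under $*$ has a bit $\gamma\in\{0,1\}$, such that its self-dual discrete series are $\eta^\gamma$-distinguished and not $\eta^{\gamma+1}$-distinguished \cite[Proposition 3.9]{Gur}. For $\pi$ supported on this line, we put $\gamma(\pi)=\gamma$, and we let $t(\pi)$ be the number of segments in its Langlands data.

\begin{tham}[Theorem \ref{main}]\label{A}
Let $\pi=\pi_1\times\cdots\times\pi_k$ be an irreducible product of cluster primes. Then $\pi$ is distinguished if and only if there is an involution $w$ of $\{1,\ldots,k\}$ such that $\pi_{w(j)}\cong\pi_j^*$ for all $j$, and $\gamma(\pi_j)+t(\pi_j)$ is odd whenever $w(j)=j$.

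In particular, a self-dual cluster prime is $\eta^{\gamma+t+1}$-distinguished and is not $\eta^{\gamma+t}$-distinguished.
\end{tham}

The argument of \cite{Gur} uses explicit descriptions of the radical of the standard module and of the derivatives. Neither is available here. We replace them by two theorems which make no reference to clusters.

The first one produces invariant functionals. Write a $*$-stable line as $\{\nu^i\rho\}_{i\in I}$, where $\nu=|\det|_E$, $\rho^*\cong\rho$, and $I=\Z$ or $\frac12+\Z$. Let $V$ be a finite-dimensional $I$-graded complex vector space. Give it a non-degenerate $\epsilon$-symmetric form ($\epsilon=\pm1$) which pairs $V_i$ with $V_{-i}$, and write $\dagger$ for the adjoint. Consider
$$\Lambda^\epsilon=\{(x,y)\in \End(V)^2:\ \deg x=-1,\ \deg y=1,\ xy=yx,\ x^\dagger=x,\ y^\dagger=-y\}.$$
The graded Jordan type of $x$ is a multisegment $\m$. This partitions $\Lambda^\epsilon$ into strata $Z^\epsilon_\m$. Let $L(\m)$ be the Langlands quotient attached to $\m$.

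\begin{tham}[Theorems \ref{component} and \ref{rigid}]\label{B}
Let $\epsilon=(-1)^{\gamma+j}$. If $Z^\epsilon_\m$ has non-empty interior in $\Lambda^\epsilon$, then $L(\m)$ is $\eta^j$-distinguished.

If $\m$ is self-dual and is the type of an indecomposable rigid module over the preprojective algebra, then $L(\m)$ is $\eta^{\gamma+t+1}$-distinguished.
\end{tham}

So every irreducible component of $\Lambda^\epsilon$ gives a representation with a period. Rigidity is the open orbit condition of Geiss, Leclerc and Schr\"oer, which can be tested by linear algebra \cite{LM2}.

The second theorem rules out invariant functionals. Let $\cR$ be the complexified Grothendieck ring of the line, and let $\overline\cR$ be its quotient by the relations $[\sigma]=[\sigma^*]$. Both are polynomial rings in the segments.

\begin{tham}[Theorem \ref{square}]\label{C}
Let $\pi$ be a square-irreducible representation supported on a $*$-stable line. If $\pi$ is both distinguished and $\eta$-distinguished, then its class is a square in $\overline\cR$.
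\end{tham}

For a proper ladder, that class is a symmetric determinant. For a general self-dual cluster prime, we use positivity and a fixed point argument to show that the class changes sign on real points.

We do not classify all irreducible distinguished representations. In particular, we claim no converse to the first part of Theorem \ref{B}.

Section 2 identifies the functor of $H_n$-coinvariants with a Borel--Moore homology module over the quiver Hecke algebra. The shape of this module is suggested by \cite{Pra,BZSV}, and by the work of Lusztig and Vogan on involutions \cite{LV}. Related spaces of self-dual quiver representations appear in \cite{DW,Eno}. For symplectic periods of Iwahori-spherical representations, Shtotland \cite{Sht} obtained a model of this kind, together with a sheaf-theoretic criterion like our Corollary \ref{criterion}. Section 3 proves Theorem \ref{B} by means of vanishing cycles. Section 4 proves Theorem \ref{C}, and Section 5 deduces Theorem \ref{A}.

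\section{Invariant functionals and quiver Hecke algebras}

\subsection{Notation and known results}
We write $G$ and $H$ when the size is clear, $\times$ for normalized induction, and $r$ for the normalized Jacquet functor. We will use the following facts.

\smallskip
(K1) An irreducible representation has at most one $H$-invariant functional up to a scalar, and it is self-dual if it has one \cite{Fli}.

(K2) A product of distinguished representations is distinguished, and so is $\sigma\times\sigma^*$ for irreducible $\sigma$. Moreover, let $\sigma_0$ be distinguished or absent, and let $\sigma_1,\ldots,\sigma_r$ be irreducible. Then
$$\nu^{t_1}\sigma_1\times\cdots\times\nu^{t_r}\sigma_r\times\sigma_0\times\nu^{-t_r}\sigma_r^*\times\cdots\times\nu^{-t_1}\sigma_1^*$$
carries a non-zero holomorphic family of $H$-invariant functionals. See \cite{BD} and \cite[Section 2]{Gur}.

(K3) Let $P$ be a standard parabolic subgroup with Levi factor $M$. The orbits in $P\backslash G/H$ filter a representation induced from $\sigma$. An orbit determines a standard Levi subgroup $M'\subset M$ and an involution of its blocks. We call the $H$-coinvariants of the corresponding subquotient the \textit{contribution} of the orbit. Naturally in $\sigma$, it is the space of coinvariants of $r_{M',M}(\sigma)$ under the group which has a factor $H$ for each fixed block and a factor $\{(g,g^\tau)\}$ for each exchanged pair. See \cite[Section 2.1]{Gur}.

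\smallskip
Until the end of Section 4 we fix a $*$-stable line $\{\rho_i=\nu^i\rho\}_{i\in I}$, with $\rho$ a representation of $G_d$. The segment $[a,b]$ stands for the irreducible quotient of $\rho_a\times\cdots\times\rho_b$, and $[a,b]^*=[-b,-a]$. The standard module of a multisegment $\m$ is $\Sigma(\m)$.

We say that a representation has a \textit{period of sign $\epsilon$} if it is $\eta^j$-distinguished, where $(-1)^{\gamma+j}=\epsilon$. Twisting by an extension of $\eta$ to $E^\times$ commutes with $*$, exchanges the two kinds of distinction, and changes $\gamma$. So in this section we fix $\epsilon$ and assume that $\epsilon=(-1)^\gamma$. A period of sign $\epsilon$ is then an invariant functional.

\subsection{Quiver Hecke algebras}
Let $\beta=\sum\beta_i\alpha_i$ be a dimension vector on $I$, and let $n=\sum\beta_i$. Let $R=R_\beta$ be the quiver Hecke algebra of type $A$. It is generated by idempotents $e(\bi)$ for the words $\bi=(i_1,\ldots,i_n)$ of content $\beta$, by dots $u_1,\ldots,u_n$, and by crossings $\psi_1,\ldots,\psi_{n-1}$.

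If $i_a\ne i_{a+1}$, then $\psi_a$ permutes the dots by the transposition $s_a$. Its square is $\pm(u_a-u_{a+1})$ for adjacent letters, and $1$ otherwise. If $i_a=i_{a+1}$, the nil-Hecke relations hold, and the element $\varphi_a=1\pm(u_a-u_{a+1})\psi_a$, with the appropriate sign, permutes the dots by $s_a$. Let $\hat R$ be the completion of $R$, and put $\sP=\C[[u_1,\ldots,u_n]]$.

Finite length representations with cuspidal support $\sum\beta_i\rho_i$ are equivalent to finite-dimensional $\hat R$-modules, compatibly with induction (\cite{BuK,Lus,BrK}; see also \cite{Gur2}). Let $\tilde\rho_i=\nu^u\rho_i$, where $u$ is a formal variable. Then $P_\bi=\tilde\rho_{i_1}\times\cdots\times\tilde\rho_{i_n}$ corresponds to $\hat Re(\bi)$, and the formal variables correspond to the dots. Here and below, a functor applied to $P_\bi$ means the inverse limit over its finite length truncations.

Let $V$ have graded dimension $\beta$. Let $\bG$ be its group of graded automorphisms, and $X$ its space of endomorphisms of degree $-1$. The $\bG$-orbits $O_\m\subset X$ are indexed by multisegments, and $\IC_\m$ denotes the intersection complex of $\overline{O_\m}$. Let $\tilde X_\bi$ be the variety of pairs $(x,F_\bullet)$, where $F_\bullet$ is an $x$-stable complete graded flag and $F_a/F_{a-1}$ has degree $i_a$. Let $\mathcal L$ be the sum of the direct images of the shifted constant sheaves of the $\tilde X_\bi$.

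Then $R=\Hom^\bullet_\bG(\mathcal L,\mathcal L)$ \cite{VV}, and $L(\m)$ corresponds to the multiplicity space of $\IC_\m$ in $\mathcal L$. The stalks of $\IC_\m$ live in degrees of one parity, and the total dimension of the stalk along $O_\n$ is $[\Sigma(\n):L(\m)]$ \cite[Chapter 8]{CG}.

\subsection{Two modules}
The functor $\pi\mapsto\pi_H$ is right exact and has finite-dimensional values. It is therefore given by tensoring with a finitely generated right $\hat R$-module $S^{\rm per}$, with $S^{\rm per}e(\bi)=(P_\bi)_H$. It vanishes unless $\beta_i=\beta_{-i}$ for all $i$, which we assume from now on.

Give $V$ an $\epsilon$-symmetric form $\langle\,,\rangle$ as in the introduction. Let $\bK=\bK^\epsilon\subset\bG$ be its isometry group, and let $X^\epsilon\subset X$ be the space of self-adjoint elements. For a $\bG$-equivariant complex $\cF$, put
$$S^\epsilon(\cF)=\Hom^\bullet_\bK(\cF,\D_{X^\epsilon}),$$
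where $\D_{X^\epsilon}$ is the dualizing complex, extended by zero. Then
$$S^\epsilon:=S^\epsilon(\mathcal L)=\bigoplus_\bi H^{BM}_\bK(\tilde X^\epsilon_\bi),\qquad \tilde X^\epsilon_\bi=\tilde X_\bi\times_XX^\epsilon,$$
is a right $R$-module. If $\epsilon=-1$ and $\beta_0$ is odd, there is no form, and we put $S^\epsilon=0$.

\begin{thm}\label{model}
The completion of $S^\epsilon$ is isomorphic to $S^{\rm per}$.
\end{thm}

\begin{cor}\label{criterion}
The representation $L(\m)$ has a period of sign $\epsilon$ if and only if some non-zero functional on $S^\epsilon(\IC_\m)$ vanishes on all compositions $\alpha\circ f$, where $f:\IC_\m\to\IC_\n[k]$, $k>0$ and $\alpha\in S^\epsilon(\IC_\n)$.
\end{cor}
\begin{proof}
The quotient of $S^\epsilon(\IC_\m)$ by these compositions is $S^\epsilon\otimes_RL(\m)=L(\m)_H$.
\end{proof}

We prove Theorem \ref{model} by characterizing both modules axiomatically. Let $\mathfrak p$ be the prime ideal of the center of $\hat R$ which defines the locus where the multiset of pairs $(i_a,u_a)$ is stable under $(i,u)\mapsto(-i,-u)$. Let $\mathsf A$ be the quotient of the center by $\mathfrak p$, and $\mathsf K$ its field of fractions.

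The algebra $\hat R\otimes\mathsf K$ has a unique simple right module $\V$, obtained from the polynomial representation. After extension of scalars, $\V$ is a sum of $n!$ weight lines, one for each ordering of the generic multiset.

Call $\bi$ \textit{symmetric} if $i_{n+1-a}=-i_a$ for all $a$. For $b>1$ with $i_b=-i_1$, let $\bi^b$ be the word obtained by deleting the first and the $b$-th letters. Consider a family $S=(S_\beta)$ of finitely generated right $\hat R_\beta$-modules with $S_0=\C$. We view $S^{\bi,b}:=Se(\bi^b)[[u_1]]$ as a $\sP$-module through $u_b=-u_1$. The axioms are as follows.

\smallskip
(S1) If $\epsilon=1$ and $\beta_0>0$, there is a surjection $\partial:S_\beta\to S_{\beta-\alpha_0}$. It vanishes on the words with $i_1\neq0$ and on the multiples of $u_1$, and it is linear over the last $n-1$ strands. In the other cases put $\partial=0$. The kernel of $\partial$ on $Se(\bi)$ has a filtration whose factors are quotients of the $S^{\bi,b}$, one for each $b$.

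(S2) If $\epsilon=1$ or $\beta_0$ is even, then $\Hom(S_\beta,\V)\ne0$.

\smallskip
For $n=2r$ we also require elements $\phi_\bi\in Se(\bi)$, for symmetric $\bi$, which are killed by all $u_a+u_{n+1-a}$ and have the following properties.

\smallskip
(S3) The $\phi_\bi$ generate $S_\beta$. Those with $i_1=0$ generate the part of $\ker\partial$ with $i_1=0$, over the dots and the crossings $\psi_a$ with $a\geq2$.

(S4) For $a<r$ and $s=s_as_{n-a}$, the elements $\phi_\bi\psi_{n-a}$ and $\phi_{s\bi}\psi_a$ generate the same $\sP$-module.

(S5) If $i_r\neq0$, then $\phi_\bi\psi_r$ is a unit multiple of $\phi_{s_r\bi}u_r$ when $i_r=\epsilon/2$, and of $\phi_{s_r\bi}$ otherwise. If $i_r=0$, then $\phi_\bi\varphi_r=\phi_\bi h$ for some $h\in\sP$ with constant term $-\epsilon$.

\begin{prop}\label{unique}
Any two families satisfying (S1)--(S5) are isomorphic.
\end{prop}
\begin{proof}
If $\epsilon=-1$ and $\beta_0$ is odd, then $S_\beta=0$ by (S1). We exclude this case.

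\textit{Step 1: $S_\beta$ embeds in $\V$.} We argue by induction on $n$. Each $S^{\bi,b}$ is a torsion-free $\mathsf A$-module. Its generic weights are the orderings with word $\bi$ in which the $b$-th pair is the negative of the first. For odd $n$, the module $S_{\beta-\alpha_0}$ is also torsion-free, and accounts for the orderings which begin with the pair $(0,0)$. For even $n$ it vanishes at $\mathfrak p$.

Thus $(S_\beta)_{\mathfrak p}$ has length at most $n!$ over the localized center. By (S2) it is isomorphic to $\V$, and no factor in (S1) is a proper quotient. So $\ker\partial$ is torsion-free, and we are done unless $n$ is even and $\partial\neq0$.

In that case let $T$ be the kernel of $S_\beta\to\V$. It embeds in $S_{\beta-\alpha_0}$ through $\partial$, and hence $Tu_1=0$. If $T\ne0$, then $\partial T$ spans the simple module $\V$ of $\beta-\alpha_0$. Since $\beta_0\geq2$, we get $Te(\bi)\neq0$ for a word beginning with $0,0$. On this space $u_1=0$, so the nil-Hecke relations give $\psi_1u_2=\pm1$ and $\psi_1^2=0$. This is impossible.

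\textit{Step 2: even $n$.} Embed two such modules $S$ and $S'$ in $\V$. Put $\mathsf Q=\sP/(u_a+u_{n+1-a})=\C[[u_1,\ldots,u_r]]$. For symmetric $\bi$, the vectors of $\V e(\bi)$ killed by all $u_a+u_{n+1-a}$ form a line over the fraction field of $\mathsf Q$. By (S3)--(S5), all $\phi_\bi$ and $\phi'_\bi$ are non-zero. Hence $\phi'_\bi=\phi_\bi c_\bi$ for non-zero fractions $c_\bi$.

The hyperoctahedral group $W$, with simple reflections $s_as_{n-a}$ ($a<r$) and $s_r$, acts on $\mathsf Q$ and on the symmetric words. We claim that $c_{s\bi}/s(c_\bi)$ is a unit of $\mathsf Q$ for every simple reflection $s$, and that its constant term is $1$ when $s\bi=\bi$. For $s=s_r$ this follows by comparing (S5) in $S$ and in $S'$.

Let $s=s_as_{n-a}$, and put $\zeta=\phi_\bi\psi_{n-a}$. In $\phi_\bi c_\bi$ we may write $c_\bi$ in the variables $u_1,\ldots,u_r$, which commute with $\psi_{n-a}$. In $\phi_{s\bi}c_{s\bi}$ we may use $-u_n,\ldots,-u_{r+1}$, which commute with $\psi_a$. Applying (S4) in both modules gives $h\in\sP^\times$ with
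$$\zeta\,c_{s\bi}(-u_n,\ldots,-u_{r+1})=\zeta\,h\,c_\bi(u_1,\ldots,u_r).$$
The vector $\zeta$ has a non-zero component on the locus $\{u_{n+1-b}=-u_{s_a(b)},\ b\leq r\}$. There $h=s(c_{s\bi})/c_\bi$, so this ratio is a unit. If $s\bi=\bi$, then $\zeta$ also has a non-zero component on the locus $\{u_{n+1-b}=-u_b\}$, where $h=1$. The claim follows.

Now take $\bi$ with $i_1\geq\cdots\geq i_r\geq0$. Its stabilizer $W_\bi$ is generated by simple reflections, and $\mathsf Q^{W_\bi}=\mathsf A$. For $w\in W_\bi$, the ratio $w(c_\bi)/c_\bi$ is a unit with constant term $1$. Hence $c=\sum_{w\in W_\bi}w(c_\bi)\in\mathsf K$ is a unit multiple of $c_\bi$. After dividing the embedding of $S'$ by $c$, the element $c_\bi$ is a unit, and by the claim the same holds for every symmetric word. So $S=S'$ by (S3).

\textit{Step 3: odd $n$.} The isomorphism for $\beta+\alpha_0$ matches the elements $\phi_\bi$ up to units. By (S3) it matches the kernels of $\partial$, and so it induces an isomorphism for $\beta$.
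\end{proof}

Theorem \ref{model} now follows from the next two lemmas.

\begin{lem}
The modules $S^{\rm per}$ satisfy (S1)--(S5).
\end{lem}
\begin{proof}
The space $(\tilde\rho_i^\tau\otimes\tilde\rho_j)_{G_d}$ is $\C[[u,u']]/(u+u')$ if $j=-i$, and is zero otherwise. By the central character, $(\tilde\rho_i)_H$ is $\C$ if $i=0$ and $\epsilon=1$, and is zero otherwise.

Apply (K3) to $\tilde\rho_{i_1}\times P'$, where $P'=P_{(i_2,\ldots,i_n)}$. By cuspidality, only the closed and the open orbits contribute. The closed orbit gives the quotient $(\tilde\rho_{i_1})_H\otimes P'_H$, which defines $\partial$. The open orbit gives $(\tilde\rho_{i_1}^\tau\otimes r(P'))_{G_d\times H}$, and $r(P')$ has a filtration with one factor $\tilde\rho_{i_b}\otimes P_{\bi^b}$ for each $b>1$. This proves (S1).

The family in (K2), with cuspidal $\sigma_a$, gives a non-zero homomorphism from $S^{\rm per}$ to a sum of copies of $\V$. This proves (S2).

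Let $n=2r$, and let $B$ be the parabolic subgroup of type $(d,\ldots,d)$. The open $B$-orbit contributes $\sP/(u_a+u_{n+1-a})$ to $(P_\bi)_H$ if $\bi$ is symmetric, and nothing otherwise. Let $\phi_\bi$ be the image of a generator.

Suppose first that $n=2$. For $i\neq0$, (S1) and (S2) show that $Se(i,-i)$ is free over $\C[[u_1]]$ on $\phi_{(i,-i)}$. The formula for $\psi_1^2$ gives (S5) when $i\neq\pm\frac12$. For $i=\pm\frac12$, it shows that exactly one of the two crossings introduces a factor $u_1$. The simple module with word $(-\frac12,\frac12)$ is the segment $[-\frac12,\frac12]$. It is distinguished exactly when $\epsilon=1$, and this gives (S5).

For $i=0$, the algebra $\hat R$ is a matrix algebra over its center. By (K1), applied to $\rho\times\rho$, the module $S$ corresponds to a cyclic module over the center. It is killed by $u_1+u_2$ because of the central character, and it is infinite-dimensional by (S2). So $S=\C[[u_1]]$ is the polynomial module, on which $\varphi_1$ acts by $u_1\mapsto-u_1$. By (S1), $\phi$ is a unit multiple of $u_1$ if $\epsilon=1$, and is a unit if $\epsilon=-1$. In both cases (S3) and (S5) hold.

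For general $n$, let $B_a\supset B$ be the parabolic subgroup in which the blocks $a$ and $a+1$ are merged. The open $B_r$-orbit contributes the module for $n=2$, with $u_1,\ldots,u_{r-1}$ adjoined. This gives (S5).

For a representation $\sigma$ of $G_{2d}$, second adjointness identifies $r(\sigma)$, up to the cuspidal factors, with $\bigoplus_{i,j}\Hom(\tilde\rho_i\times\tilde\rho_j,\sigma)$. For $\sigma=\tilde\rho_i\times\tilde\rho_j$, the identity map generates the part of $r(\sigma)$ supported on the open Bruhat cell.

To prove (S4), merge the blocks $a,a+1$ and also the blocks $n-a,n-a+1$. The two merged blocks give a factor $(\sigma^\tau\otimes\sigma')_{G_{2d}}$ in the contribution of the open orbit. Take $\sigma=\tilde\rho_j\times\tilde\rho_i$ and $\sigma'=\tilde\rho_{-j}\times\tilde\rho_{-i}$. By Frobenius reciprocity and the previous paragraph, this factor is $e(i,j)\hat Re(j,i)$, which is generated over the dots by the crossing. So the contribution is generated by $\phi_{s\bi}\psi_a$, for the appropriate $\bi$. Exchanging the roles of $\sigma$ and $\sigma'$ shows that it is also generated by $\phi_\bi\psi_{n-a}$.

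Finally, for an open $B$-stable subset $U\subset G/H$, let $S(U)$ be the image in $S^{\rm per}$ of the sections supported on $U$. A $B_a$-orbit which contributes involves the representation $\sigma$ of the merged block either through $r(\sigma)$ or through $\sigma_H$. By second adjointness in the first case, and by the case $n=2$ in the second, its contribution is generated under $\psi_a$ and the dots by that of its dense $B$-orbit. Hence $S(B_aU)$ is generated in the same way by $S(U)$.

Starting from the open orbit and applying the groups $B_a$ repeatedly, we reach $G/H$. Using only $a\geq2$, we reach the open orbit of the parabolic subgroup of type $(d,(n-1)d)$. This proves (S3).
\end{proof}

\begin{lem}
The completions of the modules $S^\epsilon$ satisfy (S1)--(S5).
\end{lem}
\begin{proof}
Stratify $\tilde X^\epsilon_\bi$ by the least $b$ with $\langle F_1,F_b\rangle\neq0$. The case $b=1$ occurs only if $\epsilon=1$ and $i_1=0$. Then $V=F_1\oplus F_1^\perp$, and restriction to this open stratum defines $\partial$.

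For $b>1$, fix the isotropic line $F_1$. Its stabilizer has Levi factor $\C^\times\times\bK'$, where $\bK'$ is the isometry group of $F_1^\perp/F_1$. Passing to $F_1^\perp/F_1$ makes the stratum an iterated affine bundle over $\tilde X^\epsilon_{\bi^b}$. So its completed homology is $S^{\bi,b}$. By induction, all these groups are concentrated in even degrees. This gives (S1), with no proper quotients, and (S2) follows.

Let $n=2r$. The $\bK$-orbits $Q$ on flags of type $\bi$ correspond to the involutions $w$ with $i_{w(a)}=-i_a$, without fixed points if $\epsilon=-1$. A flag in $Q$ has an adapted basis with $\langle v_b,v_c\rangle\neq0$ exactly when $c=w(b)$. The part $\Xi_Q$ of $\tilde X^\epsilon_\bi$ over $Q$ is a vector bundle. Its coordinates are the matrix entries $x_{bc}$ with $b<c$, $w(b)>w(c)$ and $i_b=i_c-1$, subject to $x_{bc}=\pm x_{w(c)w(b)}$.

The homology of $\Xi_Q$ is generated over the dots by its fundamental class. The longest permutation $w_0$ gives the closed orbit of self-orthogonal flags. We let $\phi_\bi$ be the fundamental class over this orbit.

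Suppose that $w\neq w_0$, and choose $a$ with $w(a)<w(a+1)$. If $w(1)\neq1$, we can take $a\geq2$. Put $w'=ws_a$ if $w$ fixes $a$ and $a+1$, and $w'=s_aws_a$ otherwise. Let $Q'$ be the orbit of $w'$ for the word $s_a\bi$. We claim that $[\overline{\Xi_{Q'}}]\psi_a$ is a non-zero multiple of $[\overline{\Xi_Q}]$, modulo classes supported over $\overline Q\setminus Q$.

If $i_a=i_{a+1}$, then $\psi_a$ is the push-pull along the $\mathbb P^1$-bundle which forgets $F_a$. The orbit $Q'$ has codimension one in $\overline Q$, and maps finitely onto the image of $Q$. The claim follows.

If $i_a\neq i_{a+1}$, the two flag varieties coincide and $Q'=Q$. When $i_{a+1}=i_a-1$, the operator $\psi_a$ is the Gysin restriction to $x_{a+1,a}=0$. This entry is a free coordinate on $\Xi_{Q'}$, and it cuts out $\Xi_Q$. Otherwise $\Xi_{Q'}=\Xi_Q$ and $\psi_a$ is a push-forward. This proves the claim.

Now (S3) follows by induction, first on $\dim Q$ and then on the number of non-inversions of $w$. When $Q'$ is the closed orbit there is no error term. The same computation then shows that both elements in (S4) are, up to sign, the fundamental class of one and the same subvariety.

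The locus where the flag is self-orthogonal except possibly at $F_r$ reduces (S5) to $n=2$, as in the proof of (S1). For $i=\frac12$, we have $X^\epsilon=X=\C$ if $\epsilon=1$, and $X^\epsilon=0$ if $\epsilon=-1$. So the Euler class of $X$ appears exactly for $i_r=\epsilon/2$. For $i\neq0,\pm\frac12$, we have $X=0$. For $i=0$, the module is $H^\bullet_\bK(\mathbb P^1)=\C[u_1]$, and $\phi$ is the class of the isotropic lines. This class is $\pm2u_1$ for $O_2$ and $1$ for $Sp_2$.
\end{proof}

\section{Distinction and commuting varieties}

\subsection{Generators}
The intersection $O^\epsilon_\m=O_\m\cap X^\epsilon$ is non-empty exactly when $\m=\m^*$ and, if $\epsilon=-1$, every self-dual segment has even multiplicity. In that case it is a single $\bK$-orbit (cf.\ \cite{DW}). Indeed, on one Jordan block, every bilinear form for which $x$ is self-adjoint is symmetric, and the assertions follow from the Krull--Schmidt theorem.

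The reductive quotient of the stabilizer $\bK_x$ has a factor $GL_m$ for each pair $\Delta\neq\Delta^*$ of segments of multiplicity $m$. For each self-dual segment of multiplicity $m$, it has a factor $O_m$ if $\epsilon=1$, and $Sp_m$ if $\epsilon=-1$. Hence $H^\bullet_\bG(O_\m)\to H^\bullet_\bK(O^\epsilon_\m)$ is surjective.

\begin{lem}\label{span}
When $O^\epsilon_\m\neq\emptyset$, its fundamental class extends to a homogeneous element $\phi^\epsilon_\m\in S^\epsilon(\IC_\m)$. For every $\m$, the space $S^\epsilon(\IC_\m)$ is spanned by the elements $\phi^\epsilon_\n\circ f$, where $O_\n\subset\overline{O_\m}$ and $f\in\Hom_\bG^\bullet(\IC_\m,\IC_\n)$.
\end{lem}
\begin{proof}
Filter $X$ by orbits. On each $O_\n$, the complex $\IC_\m$ is a sum of constant sheaves in degrees of one parity. So the long exact sequences for $S^\epsilon(\IC_\m)$ break up. We get a filtration with factors $\Hom^\bullet_\bK(\IC_\m|_{O^\epsilon_\n},\D_{O^\epsilon_\n})$, and the first claim follows.

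By the surjectivity noted above, the factor of $\n$ consists of the compositions of the fundamental class with $\bG$-equivariant morphisms $\IC_\m|_{O_\n}\to\IC_\n|_{O_\n}[k]$. By parity again, these morphisms extend to $X$. Induction on the support completes the proof.
\end{proof}

\subsection{Irreducible components}

\begin{thm}\label{component}
If $Z^\epsilon_\m$ has non-empty interior in $\Lambda^\epsilon$, then $L(\m)$ has a period of sign $\epsilon$.
\end{thm}
\begin{proof}
Let $(x,y)$ be an interior point. The tangent space $T_xO_\m$ is stable under $\dagger$. Choose a $\dagger$-stable complement to it, and let $N$ be a small $\dagger$-stable ball about $x$ in the resulting affine subspace. Then $N$ is transversal to the $\bG$-orbits, and $N\cap O_\m=\{x\}$. Moreover, $N^\epsilon=N\cap X^\epsilon$ is transversal to $O^\epsilon_\m$ in $X^\epsilon$.

For an equivariant perverse sheaf $\cF$, the complex $\cF_N=\cF|_N[-\dim O_\m]$ is perverse, and $(\IC_\m)_N=\C_x$. Restriction to $N$ defines a functional
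$$\lambda:S^\epsilon(\IC_\m)\to\Hom^\bullet(\C_x,\C_{N^\epsilon})\cong\C.$$
By transversality, $\lambda(\phi^\epsilon_\m)\neq0$. Let $\cF=\IC_\n$, let $f:\IC_\m\to\cF[k]$ with $k>0$, and let $\alpha\in S^\epsilon(\cF)$. By Corollary \ref{criterion}, it suffices to prove that $\lambda(\alpha\circ f)=0$.

Consider the function $g(x')=\tr(x'y)$ on $N$. It vanishes on $N^\epsilon$, since $y^\dagger=-y$. Let $\Phi$ be its vanishing cycle functor, normalized to preserve perversity. It acts as the identity on complexes supported on $g^{-1}(0)$. So the restriction of $\alpha\circ f$ to $N$ factors as
\begin{equation}\label{factor}
\C_x\longrightarrow\Phi(\cF_N)|_{N^\epsilon}[k]\longrightarrow\C_{N^\epsilon}[\,\cdot\,].
\end{equation}

We claim that near $x$ the middle term is supported at $x$. The singular support of $\cF$ lies in the union of the conormal bundles of the orbits, which is the variety of commuting pairs. Suppose that $x'\in N^\epsilon$ lies in the support of $\Phi(\cF_N)$. By \cite[Sections 5.4 and 8.6]{KS}, there is $y'$ of degree $1$ which commutes with $x'$ and defines the same covector on $N$ as $y$.

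Let $\mathfrak c$ be a complement to the centralizer of $x$ in the Lie algebra of $\bG$. For $x'$ near $x$, we have $X=[\mathfrak c,x']\oplus TN$, and $y'$ annihilates the first summand. So $y'$ is unique, and it tends to $y$ as $x'$ tends to $x$. The element $-y'^\dagger$ has the same properties, so $y'^\dagger=-y'$. Hence $(x',y')$ is a point of $\Lambda^\epsilon$ near $(x,y)$. It lies in $Z^\epsilon_\m$, which forces $x'=x$. This proves the claim.

The first arrow of \eqref{factor} is therefore a class of degree $k$ in the stalk of $\Phi(\cF_N)$ at $x$. The stalks of a perverse sheaf vanish in positive degrees, so this class is zero.
\end{proof}

\begin{cor}\label{nofix}
If $\m=\m^*$ contains no self-dual segment, then $L(\m)$ has a period of sign $-1$.
\end{cor}
\begin{proof}
For $x\in O^\epsilon_\n$, let $\mathfrak z_k$ be the space of endomorphisms of degree $k$ which commute with $x$. The stratum $Z^\epsilon_\n$ is a vector bundle over $O^\epsilon_\n$, whose fiber is the skew-adjoint part of $\mathfrak z_1$. The Lie algebra of $\bK_x$ is the skew-adjoint part of $\mathfrak z_0$. Since $\dim\mathfrak z_0-\dim\mathfrak z_1=\dim\bG-\dim X$, we get
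$$\dim Z^\epsilon_\n=c+\tfrac12\bigl(\tr(\dagger|\mathfrak z_0)-\tr(\dagger|\mathfrak z_1)\bigr),$$
where $c$ does not depend on $\n$.

Identify $z\in\mathfrak z_k$ with the form $\langle z\,\cdot,\cdot\rangle$. Then $\dagger$ becomes $\epsilon$ times transposition, so only the forms on a single Jordan block contribute to the trace. The block $[a,b]$ carries one such form, which is symmetric, if $0\leq2b+k\leq b-a$. Otherwise it carries none. Therefore
$$\dim Z^\epsilon_\n=c+\tfrac\epsilon2\bigl(\#\{[a,b]\in\n:a+b=0\}-\#\{[a,b]\in\n:b=-\tfrac12\}\bigr).$$
The last count is the corank of $x:V_{1/2}\to V_{-1/2}$, which is upper semicontinuous. So for $\epsilon=-1$, every stratum whose closure meets $Z^\epsilon_\m$ has dimension at most $\dim Z^\epsilon_\m$. Thus $Z^\epsilon_\m$ has non-empty interior, and Theorem \ref{component} applies.
\end{proof}

\subsection{Rigid modules}
A pair $M=(x,y)$ of commuting endomorphisms of $V$, of degrees $-1$ and $1$, is a module over the preprojective algebra. Its \textit{type} is the multisegment of $x$. It is \textit{rigid} if its $\bG$-orbit is open in the variety of all such pairs. The modules of a given type form an irreducible variety, so a rigid module is determined by its type.

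\begin{thm}\label{rigid}
Suppose that $\m=\m^*$ has $t$ segments and is the type of an indecomposable rigid module $M$. Then $L(\m)$ has a period of sign $(-1)^{t+1}$.
\end{thm}
\begin{proof}
The graded dual of $M$, with the operators ${}^tx$ and $-{}^ty$, is rigid of type $\m^*$. So it is isomorphic to $M$. This gives a non-degenerate form on $V$ for which $x$ is self-adjoint and $y$ is skew-adjoint. As $\End(M)$ is a local ring, the symmetric part or the antisymmetric part of this form is non-degenerate.

Hence $M\in\Lambda^\epsilon$ for some $\epsilon$. The orbit of $M$ meets $\Lambda^\epsilon$ in an open subset of $\Lambda^\epsilon$ which lies in $Z^\epsilon_\m$. By Theorem \ref{component}, $L(\m)$ has a period of sign $\epsilon$.

If $\epsilon=-1$, then $t$ is even and we are done. If $\m$ has no self-dual segment, then $t$ is even and Corollary \ref{nofix} applies. It remains to show that $t$ is odd when $\epsilon=1$ and $\m$ has a self-dual segment.

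Rigidity gives $[\mathfrak z_0,y]=\mathfrak z_1$. Taking skew-adjoint parts, we see that the $\bK_x$-orbit of $y$ is open in a vector space, hence connected. So the stabilizer of $y$ surjects onto $\pi_0(\bK_x)$. This stabilizer consists of isometries in the local ring $\End(M)$, which are unipotent up to sign. Thus $\pi_0(\bK_x)$ is generated by $-1$.

On the other hand, $\pi_0(\bK_x)$ has a factor $\pi_0(O_m)$ for each self-dual segment. So there is exactly one such segment, and its multiplicity is odd.
\end{proof}

\begin{rem}
An example which is not a ladder is $\m=[-3,-1]+[-2,-2]+[-1,1]+[2,2]+[1,3]$. Here $\mathfrak z_1=\C^4$, and the stabilizer of $x$ acts on it by scaling the four coordinates independently. The generic module is rigid and indecomposable, so $L(\m)$ is $\eta^\gamma$-distinguished.
\end{rem}

\section{Representations with both kinds of distinction}

Call $\m$ \textit{even} if $\m=\n+\n^*$ for some $\n$. Equivalently, both $O^+_\m$ and $O^-_\m$ are non-empty. The image of $[\Sigma(\n)]$ in $\overline\cR$ depends only on $\m=\n+\n^*$. These images form a basis of $\overline\cR$, indexed by the even multisegments. Let $\overline\cR_\beta$ be the span of those for which $\m$ has dimension vector $\beta$. We will interpret $\overline\cR_\beta$ as a space of relative characters.

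\subsection{Pairs}
Let $\cF$ be a sum of shifts of the sheaves $\IC_\m$. A \textit{pair} on $\cF$ consists of
$$\alpha^+\in\Hom^\bullet_{\bK^+}(\cF,\D_{X^+}),\qquad\alpha^-\in\Hom^\bullet_{\bK^-}(\C_{X^-},\cF).$$
Each of the two forms on $V$ is unique up to $\bG$, so we may choose them freely. By Verdier duality, the second space is $S^-(\D\cF)$. We write $\phi_\m^-$ also for the dual of that element.

Let $\cT$ be the graded vector space generated by pairs, subject to bilinearity and to the relations $(\alpha^+f,\alpha^-)=(\alpha^+,f\alpha^-)$ for $\bG$-equivariant morphisms $f$. For even $\m$, put $\theta_\m=(\phi^+_\m,\phi^-_\m)$.

Apply Lemma \ref{span} to $\alpha^+$ and then to $\alpha^-$, and use induction on the support. We find that $\cT$ is spanned by the pairs $(\phi^+_\m h,\phi^-_\m)$, with $\m$ even and $h\in\End_\bG^\bullet(\IC_\m)$.

The degree of $\theta_\m$ is $2(\dim O_\m-\dim O^+_\m-\dim O^-_\m)$. This number is zero. Indeed, the Lie algebras of $\bG$, $\bK^+$ and $\bK^-$ are identified with the spaces of all, of antisymmetric and of symmetric graded forms on $V$. The same holds for the stabilizers of $x$, using the forms for which $x$ is self-adjoint. Consequently, $\cT$ is non-negatively graded and $\cT_0$ is spanned by the $\theta_\m$.

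We now construct functionals on $\cT$. Let $\m=\n+\n^*$. Let $U=\bigoplus U_l$ be the sum of the Jordan blocks of $\n$, with nilpotent operator $x'$. Take $V=U\oplus U^*$ with its two hyperbolic forms, and $x=x'\oplus{}^tx'$. The torus $T$ which scales the blocks $U_l$ lies in $\bK^+\cap\bK^-$ and fixes $x$. Let $\Bbbk$ be the fraction field of $H^\bullet_T(pt)$, and let $j:X^T\to X$ be the inclusion.

By the localization theorem, the natural map $\kappa:j^!\cF\to j^*\cF$ is invertible over $\Bbbk$. The point $x$ lies in the open orbit of the centralizer of $T$ on $X^T$. So both complexes are constant near $x$, and their costalks at $x$ are shifts of their stalks. Define $t_\m(\alpha^+,\alpha^-)\in\Bbbk$ as the composition
$$\Bbbk\xrightarrow{\ j^*\alpha^-\ }H_T^\bullet(j^*\cF)_x\otimes\Bbbk\xrightarrow{\ \kappa^{-1}\ }H_T^\bullet(j^!\cF)_x\otimes\Bbbk\xrightarrow{\ j^!\alpha^+\ }\Bbbk,$$
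where the first map is taken on costalks and the last one on stalks.

By naturality, $t_\m$ is defined on $\cT$. It preserves degrees, because $\dim X^T=\dim(X^+)^T+\dim(X^-)^T$. It does not depend on $\n$. To see this, note that exchanging $U_l$ and $U_l^*$ only changes the antisymmetric form by a sign on $U_l\oplus U_l^*$. This change is effected by an element of a torus which fixes $x$ and commutes with $T$.

Clearly $t_\m(\theta_{\m'})=0$ unless $O_\m\subset\overline{O_{\m'}}$. Near $x$, the morphism $\phi^+_\m$ is given by restriction from $O_\m$ to $O^+_\m$, and $\phi^-_\m$ is dual to such a map. So $t_\m(\theta_\m)$ is a ratio of products of non-zero weights of $T$ on the tangent spaces of the three orbits. In particular, it is non-zero.

\subsection{Restriction}
Let $V=V_1\oplus V_2$ be a graded decomposition. Let $X^\geq$ and $X^\leq$ be the subspaces of $X$ which preserve $V_1$ and $V_2$, respectively. Write $i$ for their inclusions in $X$, and $p$ for their projections to $X_1\times X_2$. Let $j'$ be the inclusion of $X_1\times X_2$ in $X$.

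By Braden's theorem \cite{Bra}, the complex $p_*i^!\cF$ formed with $X^\geq$ is isomorphic to the complex $p_!i^*\cF$ formed with $X^\leq$. This complex $\Res\cF$ is semisimple. It contains a shift of $\IC_{\mathfrak a}\boxtimes\IC_{\mathfrak b}$, for $\cF=\IC_\m$, exactly when $L(\m)$ is a subquotient of $L(\mathfrak a)\times L(\mathfrak b)$. The natural map $j'^!\cF\to j'^*\cF$ factors as
\begin{equation}\label{braden}
j'^!\cF\xrightarrow{\ a\ }\Res\cF\xrightarrow{\ b\ }j'^*\cF.
\end{equation}
The maps $a$ and $b$ become invertible once we invert the equivariant Euler class of the normal bundle of $X_1\times X_2$.

Suppose that $V_1$ and $V_2$ are orthogonal for both forms. Then $X^\pm$ meets each of $X^\geq$ and $X^\leq$ in $X_1^\pm\times X_2^\pm$. Apply $p_*i^!$ to $\alpha^+$ and $p_!i^*$ to $\alpha^-$. We obtain a pair $\res\alpha$ on $\Res\cF$, of the same degree as $\alpha$, with
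$$(\res\alpha^+)\circ a=j'^!\alpha^+,\qquad b\circ(\res\alpha^-)=j'^*\alpha^-.$$
By the K\"unneth formula, it defines an element of $\cT^1\otimes\cT^2$, where $\cT^l$ is the space attached to $V_l$. Let $\m_1$ and $\m_2$ be even multisegments for $V_1$ and $V_2$. For $\m=\m_1+\m_2$, the space $X^T$ lies in $X_1\times X_2$. Inserting \eqref{braden} in the definition of $t_\m$ gives
\begin{equation}\label{product}
t_{\m_1+\m_2}(\alpha)=(t_{\m_1}\otimes t_{\m_2})(\res\alpha).
\end{equation}

When $\n$ is a single segment, $T$ has rank one. Since $\cT$ is non-negatively graded, $t_\m$ then has polynomial values. By \eqref{product}, the same holds for every $\m$. In particular, $t_\m$ is constant-valued on $\cT_0$.

By triangularity, the $\theta_\m$ form a basis of $\cT_0$ and the $t_\m$ form a basis of its dual. We identify $\overline\cR_\beta$ with $\cT_0^*$ by sending $[\Sigma(\n)]$ to $t_{\n+\n^*}$. We say that $q\in\overline\cR_\beta$ is \textit{carried} by a representation $\Pi$ if $q$ kills every pair of degree zero on $\IC_\m$ whenever $L(\m)$ is not a subquotient of $\Pi$.

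\begin{prop}\label{carried}
Let $\pi$, $\pi_1$ and $\pi_2$ be irreducible.
\begin{enumerate}
\item The elements carried by $\pi$ form a space of dimension at most one. This space is non-zero if $\pi$ has periods of both signs.
\item If $q_1$ and $q_2$ are carried by $\pi_1$ and $\pi_2$, then $q_1q_2$ is carried by $\pi_1\times\pi_2$.
\item The image of $[\pi]$ in $\overline\cR$ is carried by $\pi\times\pi^*$.
\end{enumerate}
\end{prop}
\begin{proof}
1. Let $\pi=L(\m)$. An element carried by $\pi$ kills $\theta_\n$ for all $\n\neq\m$. This gives the bound.

Suppose that $\pi$ has both periods, and let $\lambda^\pm$ be the functionals of Corollary \ref{criterion}. Assign the value $\lambda^+(\alpha^+)\lambda^-(\alpha^-)$ to a pair on $\IC_\m$, and the value zero to a pair on any other $\IC_\n$. This respects the relations of $\cT$, because $\lambda^\pm$ kill compositions with morphisms of positive degree. By Lemma \ref{span}, the multisegment $\m$ is even and the value on $\theta_\m$ is non-zero. The restriction of this functional to $\cT_0$ is the required element.

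2. Let $\alpha$ be a pair of degree zero on $\IC_\m$. As $\cT^1$ and $\cT^2$ are non-negatively graded, $\res\alpha$ lies in $\cT^1_0\otimes\cT^2_0$. By \eqref{product}, we have $(q_1q_2)(\alpha)=(q_1\otimes q_2)(\res\alpha)$. This vanishes unless the sheaf attached to $\pi_1\otimes\pi_2$ occurs in $\Res\IC_\m$.

3. Let $U$ have the dimension vector of $\pi$, with group $\bG'$ and space $X'$. Take $V=U\oplus U^*$, so that $\bG'\subset\bK^+\cap\bK^-$. We use \eqref{braden} for this decomposition. After transposing the second factor, $X_1\times X_2$ becomes $X'\times X'$, and both $X^+$ and $X^-$ meet it in the diagonal.

Invert all elements of $H^\bullet_{\bG'}(pt)$ whose restriction to the scalars $\C^\times\subset\bG'$ is non-zero. Then $a$ and $b$ become invertible. Let $\alpha$ be a pair of degree zero on $\IC_\m$. Then $j'^!\alpha^+$ gives a morphism from $\Res\IC_\m$ to the dualizing complex of the diagonal. Likewise, $j'^*\alpha^-$ gives a morphism from the constant sheaf of the diagonal to $\Res\IC_\m$.

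On a summand which is a shift of $\IC_{\mathfrak a}\boxtimes\IC_{\mathfrak b}$ on $X'\times X'$, these are the same as morphisms
$$f:\IC_{\mathfrak a}\to\IC_{\mathfrak b},\qquad f':\IC_{\mathfrak b}\to\IC_{\mathfrak a},$$
with localized coefficients. Here $L(\m)$ is a subquotient of $L(\mathfrak a)\times L(\mathfrak b)^*$.

Now let $x'\in X'$ have type $\n$. In the definition of $t_{\n+\n^*}(\alpha)$, the stalk of our summand is the tensor product of the stalks of $\IC_{\mathfrak a}$ and $\IC_{\mathfrak b}$ at $x'$. Over $\Bbbk$, the second stalk is self-dual. The vector given by $\alpha^-$ is then the map $f'$ on stalks, and the covector given by $\alpha^+$ is the map $f$. Their pairing is a trace, so
$$t_{\n+\n^*}(\alpha)=\sum\pm\tr\bigl(f'f\mid H^\bullet_T(\IC_{\mathfrak a})_{x'}\bigr).$$
The sum runs over the summands, and each sign depends only on the summand.

The left side is a constant, so we may evaluate the right side at a non-zero point of the Lie algebra of the scalars. The scalars act trivially on $X'$. Hence $f'f$ specializes to a scalar plus non-equivariant endomorphisms of positive degree, and the scalar is zero unless $\mathfrak a=\mathfrak b$. The terms of positive degree have trace zero on stalks. Therefore
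$$t_{\n+\n^*}(\alpha)=\sum_{\mathfrak a}c_{\mathfrak a}\,[\Sigma(\n):L(\mathfrak a)].$$
The constants $c_{\mathfrak a}$ do not depend on $\n$, and they vanish unless $L(\m)$ is a subquotient of $L(\mathfrak a)\times L(\mathfrak a)^*$. By linearity, the image of $[L(\mathfrak a)]$ takes the value $c_{\mathfrak a}$ on $\alpha$. This proves the claim.
\end{proof}

\begin{thm}\label{square}
If $\pi$ is square-irreducible and has periods of both signs, then the image of $[\pi]$ in $\overline\cR$ is a square.
\end{thm}
\begin{proof}
By (K1), $\pi^*\cong\pi$. By Proposition \ref{carried}, there is a non-zero $q$ carried by $\pi$, and both $q^2$ and the image of $[\pi]$ are carried by $\pi\times\pi$. This representation is irreducible, and $q^2\neq0$ since $\overline\cR$ is a domain. So the image of $[\pi]$ is a scalar multiple of $q^2$.
\end{proof}

\section{Distinction of cluster representations}

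A cluster variable for an interval remains one for every larger interval. So finitely many cluster primes on a line can be treated in a single cluster algebra, which is a polynomial ring. We use the following known facts.

\smallskip
(C1) Every cluster monomial is the class of an irreducible representation \cite{KKKO,Qin}. In particular, cluster primes are square-irreducible.

(C2) Cluster variables are irreducible polynomials \cite{GLS3}.

(C3) If $L(\m)$ is a cluster prime, then $\m$ is the type of an indecomposable rigid module. Indeed, a cluster variable is the element of the dual semicanonical basis attached to such a module \cite{GLS1}. Both this basis and the classes $[L(\m)]$ are unitriangular with respect to the standard modules \cite{GLS2}.

(C4) Let $\pi$ be square-irreducible, and let $\pi\times\sigma_1,\ldots,\pi\times\sigma_k$ be irreducible. Then $\pi\times\sigma$ is irreducible for every irreducible subquotient $\sigma$ of $\sigma_1\times\cdots\times\sigma_k$ \cite[Section 3.2]{KKKO}. It follows that a product of square-irreducible representations is irreducible if the products of any two factors are.

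\begin{lem}\label{sign}
Let $\pi_0,\ldots,\pi_k$ be cluster primes on a $*$-stable line. Suppose that $\pi_0$ is self-dual, and that for $j\geq1$ we have $\pi_j\not\cong\pi_0$ and $\pi_0\times\pi_j$ is irreducible. Then there are two real points of $\overline\cR$ at which all $[\pi_j]$, $j\geq1$, are positive, and at which $[\pi_0]$ takes opposite signs.
\end{lem}
\begin{proof}
Work with a large symmetric interval, and send all segments not contained in it to zero. Choose a cluster $z_0=[\pi_0],z_1,\ldots,z_m$. Let $\sigma$ be irreducible, with $\pi_0\times\sigma$ irreducible and $[\sigma]$ not divisible by $z_0$. We claim that
\begin{equation}\label{laurent}
[\sigma]\in\Z_{\geq0}[z_0,z_1^{\pm1},\ldots,z_m^{\pm1}],\qquad[\sigma]|_{z_0=0}\neq0.
\end{equation}

By the Laurent phenomenon, $[\sigma]z^a=\sum n_bz^b$ for some non-negative exponent vectors $a$ and $b$. By (C1), this is a decomposition into irreducible classes, so $n_b\geq0$. Let $\sigma'$ be an irreducible constituent of $[\sigma]z^az_0^{-a_0}$. By (C4), the class $z_0^{a_0}[\sigma']$ is irreducible, so it equals one of the $z^b$. By (C2), we have $b_0\geq a_0$. Every $b$ with $n_b\neq0$ arises in this way, so we may take $a_0=0$. If all these $b$ had $b_0>0$, then $z_0$ would divide $[\sigma]$. This proves \eqref{laurent}.

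The claim applies to $\pi_1,\ldots,\pi_k$. Since $*$ is a ring automorphism which fixes $z_0$, it also applies to $z_1^*,\ldots,z_m^*$. So the birational involution
$$\vartheta:(z_0,z_1,\ldots,z_m)\longmapsto(z_0,z_1^*,\ldots,z_m^*)$$
is smooth near $\{0\}\times\R^m_{>0}$ and preserves this set. By Smith's theorem, a continuous involution of a Euclidean space has a fixed point. Let $p$ be one.

Near $p$, the fixed locus of $\vartheta$ in $\R^{m+1}$ is a submanifold, whose tangent space is the fixed space of $d\vartheta$. The covector $dz_0$ is invariant and non-zero, so it does not vanish on this tangent space. Hence there are fixed points arbitrarily close to $p$ with $z_0>0$, and others with $z_0<0$.

At such a point no coordinate vanishes. So evaluation is a homomorphism from the cluster algebra to $\R$, and it is $*$-invariant because the point is fixed. By \eqref{laurent}, each $[\pi_j]$ with $j\geq1$ is positive at $p$, and hence near $p$.
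\end{proof}

\begin{thm}\label{main}
An irreducible product $\pi=\pi_1\times\cdots\times\pi_k$ of cluster primes is distinguished if and only if there is an involution $w$ such that $\pi_{w(j)}\cong\pi_j^*$ for all $j$, and $\gamma(\pi_j)+t(\pi_j)$ is odd whenever $w(j)=j$.
\end{thm}
\begin{proof}
Define the \textit{sign} of a self-dual cluster prime with $t$ segments to be $(-1)^{t+1}$. By (C3) and Theorem \ref{rigid}, it has a period of that sign. In particular, it is distinguished when $\gamma+t$ is odd. The factors of an irreducible product may be permuted freely. So (K2) shows that the condition is sufficient.

Conversely, let $\pi$ be distinguished. By (K1), (C2) and unique factorization, the multiset of the $\pi_j$ is stable under $*$. We must show that a self-dual factor with $\gamma+t$ even has even multiplicity.

Write $\pi=\pi'\times\pi''$, where $\pi'$ collects the factors on one $*$-stable line. No piece of $\pi'$ can be paired in (K3) with a piece of $\pi''$. So only the closed orbit contributes, and $\pi'$ is distinguished. We may therefore assume that $\pi$ is supported on this line. It then has a period of sign $\epsilon=(-1)^\gamma$.

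Multiply $\pi$ by one more copy of each self-dual factor of sign $\epsilon$ which has odd multiplicity. Call the result $\Pi$. By (C4), it is irreducible and square-irreducible. By (K2), it has a period of sign $\epsilon$.

On the other hand, $\Pi$ is the product of a representation $\sigma\times\sigma^*$ with self-dual cluster primes of sign $-\epsilon$. Since $\sigma\times\sigma^*$ has periods of both signs, (K2) shows that $\Pi$ also has a period of sign $-\epsilon$. By Theorem \ref{square}, the image of $[\Pi]$ in $\overline\cR$ is a square.

This image is a real polynomial. Its square root is therefore real or purely imaginary, so the image does not change sign on real points. Suppose that a self-dual factor $\pi_0$ of sign $-\epsilon$ had odd multiplicity in $\pi$. It would have odd multiplicity in $\Pi$ too. Lemma \ref{sign}, applied to $\pi_0$ and the other factors of $\Pi$, would then show that the image of $[\Pi]$ changes sign. This contradiction completes the proof.
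\end{proof}

The last assertion of Theorem \ref{A} follows by applying Theorem \ref{main} to a cluster prime and to its twist by an extension of $\eta$.

\end{document}
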